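\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cO}{\overline{\Omega}}

\begin{document}
\title{\Large\bf Robin Problems on Rough Domains:\\
A Short Proof of Global H\"older Regularity
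\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 35J25; Secondary 35B65, 46E35.
\endgraf{\it Key words and phrases}. Robin problem, one-sided NTA domain,
H\"older regularity, level set estimate.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.} Let $\Omega\subset\Rn$, $n\ge2$, be a bounded one-sided
non-tangentially accessible domain whose boundary is Ahlfors regular of
dimension $s\in(n-2,n)$. We give a short, self-contained proof of the theorem
of Wang, Yang, and Yang that the Robin problem
$$-\mathrm{div}(A\nabla u)=0\ \text{ in }\Omega,\qquad
A\nabla u\cdot\boldsymbol{\nu}+\beta u=f\ \text{ on }\pO$$
has a unique weak solution, which is H\"older continuous on $\cO$, when $f$ and
$0\le\beta\not\equiv0$ are integrable to powers greater than $s/(s+2-n)$.
One level set estimate is used twice: for the solution, and for the difference
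between a cone and the solution. No Moser iteration, auxiliary boundary value
problem, or interior regularity theorem is needed. Existence, uniqueness, and
boundedness are obtained even for merely integrable $\beta$. An explicit example
shows that our restriction on the H\"older exponent in terms of the data is sharp,
and that H\"older continuity can fail at the critical integrability of $\beta$.
\end{minipage}
\end{center}

\section{Introduction and main results}\label{S1}

Let $\Omega$ be a bounded open subset of $\Rn$, $n\ge2$, whose boundary carries
a measure $\sigma$ of dimension $s\in(n-2,n)$, as in Assumption \ref{Ass} below.
This article concerns the Robin problem
\begin{equation}\label{RP}\tag{RP}
\begin{cases}
-\mathrm{div}(A\nabla u)=0&\text{in }\Omega,\\
A\nabla u\cdot\boldsymbol{\nu}+\beta u=f&\text{on }\pO,
\end{cases}
\end{equation}
in which $\boldsymbol{\nu}$ stands formally for the outer normal. The real
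measurable matrix $A$ need not be symmetric. It is bounded and elliptic: for some
$\mu_0\in(0,1]$,
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\mu_0|\xi|^2\quad\text{and}\quad|A(x)\xi|\le\mu_0^{-1}|\xi|
\qquad(x\in\Omega,\ \xi\in\Rn).
\end{equation}
On the coefficient $\beta$ we assume that, for some $q_0\in[1,\infty]$ and $a_0>0$,
\begin{equation}\label{beta}
0\le\beta\in L^{q_0}(\pO,\sigma)\quad\text{and}\quad
\beta\ge a_0\ \text{on a set }E_0\subset\pO\text{ with }\sigma(E_0)>0.
\end{equation}

On Lipschitz domains, Nittka \cite{N11} obtained H\"older continuity up to the
boundary by reflection. On the rough domains considered here, David et al.
\cite{DDEMM} treated constant $\beta$ and H\"older continuous $f$, while Hofmann
and Sparrius \cite{HS} studied the Neumann problem for $s=n-1$. Wang, Yang, and
Yang \cite{WYY} allowed both $\beta$ and $f$ to be unbounded. Mayboroda and
Pacati \cite{MP} also treated unbounded $\beta$, for $n\ge3$, by means of a
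boundary Harnack inequality for the inhomogeneous Neumann problem. Our purpose
is to give a simpler proof of the first main theorem of \cite{WYY}, on existence,
uniqueness, and global H\"older regularity. We do not discuss the further results
of \cite{WYY} on Harnack inequalities, Green's functions, and harmonic measures.

We work under the same geometric hypotheses as \cite{WYY}. Write
$\delta(x):=\dist(x,\pO)$ and $D:=\diam(\Omega)=\diam(\pO)$.

\begin{assumption}\label{Ass}
There is a constant $M\ge1$ with the following properties.
\begin{itemize}
\item[(A1)] (\emph{Ahlfors regularity}) The measure $\sigma$ is carried by $\pO$,
and $M^{-1}r^s\le\sigma(B(y,r))\le Mr^s$ for $y\in\pO$ and $0<r<D$.
\item[(A2)] (\emph{Corkscrew balls}) For $y\in\pO$ and $0<r<D$, the set
$\Omega\cap B(y,r)$ contains a ball of radius $r/M$.
\item[(A3)] (\emph{Harnack chains}) If $x,y\in\Omega$ and
$|x-y|\le T\min\{\delta(x),\delta(y)\}$, there are open balls
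$U_1,\dots,U_N\subset\Omega$, with $N\le N(T)$, such that $x\in U_1$, $y\in U_N$,
consecutive balls meet, and $M^{-1}\diam(U_i)\le\dist(U_i,\pO)\le M\diam(U_i)$.
\end{itemize}
We refer to $s$, $M$, and $N(\cdot)$ as the \emph{geometric constants}.
\end{assumption}

The \emph{trace} $\Tr(v)(x)$ of $v\in W^{1,2}(\Omega)$ at $x\in\pO$ is the limit
of the averages of $v$ over $B(y,\delta(y)/2)$ as $y\in\Omega$ tends to $x$ with
$|y-x|/\delta(y)$ bounded. Its existence $\sigma$-almost everywhere is reproved in
Proposition \ref{sob}.

\begin{definition}
A \emph{weak solution} of \eqref{RP} is a function $u\in W^{1,2}(\Omega)$ such that
$$
\int_\Omega A\nabla u\cdot\nabla\varphi\,dx+\int_{\pO}\beta\Tr(u)\varphi\,d\sigma
=\int_{\pO}f\varphi\,d\sigma\qquad\text{for all }\varphi\in C_{\rm c}^\infty(\Rn),
$$
the integrals being absolutely convergent.
\end{definition}

The critical exponent for the boundary data is $p_*:=s/(s+2-n)$.

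\begin{theorem}\label{main}
Let $n\ge2$ and $s\in(n-2,n)$, let $\Omega$ be bounded, and suppose that
Assumption \ref{Ass}, \eqref{ell}, and \eqref{beta} hold. Let
$f\in L^p(\pO,\sigma)$ with $p\in(p_*,\infty]$.
\begin{itemize}
\item[\rm(i)] The problem \eqref{RP} has exactly one weak solution $u$, and
$$\|u\|_{W^{1,2}(\Omega)}+\|u\|_{L^\infty(\Omega)}\le C_*\|f\|_{L^p(\pO,\sigma)}.$$
\item[\rm(ii)] There is $\alpha_0\in(0,1]$, depending only on $n$, the geometric
constants, and $\mu_0$, with the following property. If $q_0>p_*$, so that
$$\gamma:=s+2-n-\frac{s}{\min\{p,q_0\}}>0,$$
then, whenever $0<\alpha\le\min\{\alpha_0,\gamma\}$, we have
$u\in C^{0,\alpha}(\cO)$ and
$$\|u\|_{C^{0,\alpha}(\cO)}\le C_*\|f\|_{L^p(\pO,\sigma)}.$$
\end{itemize}
The constant $C_*$ depends only on $n$, the geometric constants, $\mu_0$, $D$,
$p$, $a_0$, and $\sigma(E_0)$ and, in {\rm(ii)}, on $q_0$ and
$\|\beta\|_{L^{q_0}(\pO,\sigma)}$.
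\end{theorem}

Neither $q_0>p_*$ nor $\alpha\le\gamma$ can be dropped, even for the Laplacian
in a ball.

\begin{proposition}\label{sharp}
Let $\Omega$ be the unit ball of $\mathbb R^3$, $\sigma$ its surface measure, and
$A=I$, so that $s=p_*=2$. Let $q\in[2,\infty)$. In each of the classes
$$
{\rm(a)}\ \ \beta\equiv\tfrac12,\ \ f\in L^q(\pO,\sigma);\qquad\quad
{\rm(b)}\ \ \tfrac12\le\beta\in L^q(\pO,\sigma),\ \ f\equiv1,
$$
there are data for which \eqref{RP} has a weak solution that belongs to no
$C^{0,\alpha}(\cO)$ with $\alpha>1-2/q$.
\end{proposition}

\begin{remark}\label{compare}
Theorem \ref{main} gives existence and uniqueness in a larger range than
\cite[Theorem 1.3]{WYY}, and H\"older regularity in the whole range $p,q_0>p_*$
announced in the abstract of \cite{WYY}. The printed statement of that theorem
asserts more in the following respects, and in each of them it needs correction.
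\begin{itemize}
\item[(i)] It claims H\"older continuity also for $q_0=p_*$ when $n\ge3$.
Proposition \ref{sharp}(b) with $q=2$ is a counterexample.
\item[(ii)] It omits the restriction $\alpha\le\gamma$. Proposition \ref{sharp}
with $q$ close to $2$ shows that no exponent serves for all $p,q_0>p_*$.
\item[(iii)] It lists no dependence of the constants on $\beta$, and its $\mu_0$
controls only the symmetric part of the bounded matrix $A$. Remark \ref{const}
shows that both $\beta$ and the bound for $A$ must enter.
\end{itemize}
\end{remark}

\begin{remark}
We compare the proofs and indicate the origin of the ideas.
\begin{itemize}
\item[(i)] The proof in \cite{WYY} combines a Moser iteration, a De Giorgi type
oscillation lemma, auxiliary local Robin problems, and the interior H\"older
estimate. It also relies on trace, embedding, and Poincar\'e theorems from the
literature. The route in \cite{MP} passes through Poincar\'e inequalities on tent
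sets, Moser iteration, and a Harnack inequality.

The main saving here is that no local boundedness theorem for subsolutions is
needed. The estimate that bounds $u$ globally (Lemma \ref{level}) also does the
local work, because the part of a cone lying above a positive solution already has
bounded support. Thus no iteration over exponents or cutoff functions occurs.
Moreover, we measure level sets by the single measure $dx+d\sigma$. Interior and
boundary points, all dimensions $n\ge2$, and nonzero data are then handled at once.
Beyond elementary measure theory and Sobolev calculus, we use only Poincar\'e's
inequality in a Euclidean ball and the Lax--Milgram theorem.

\item[(ii)] The closest earlier argument is that of \cite{MP}. Like \cite{MP} and
Nittka \cite{N11,N13}, we regard a Robin solution as a Neumann solution.
Proposition \ref{sob} is a variant of the Poincar\'e inequalities in \cite{DFM,MP}.
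Its proof by chains of balls and the discrete convolution in Lemma \ref{test} are
standard devices; see \cite{HK,HKST}. Lemma \ref{level} is Stampacchia's form
\cite{S65} of De Giorgi's truncation method, and the logarithmic test function in
Lemma \ref{log} is Moser's \cite{M60}. Subtracting a barrier and then applying a
global maximum estimate is modeled on the Krylov--Safonov theory (see
\cite[Chapter 4]{CC}), with Lemma \ref{level} in place of the
Aleksandrov--Bakelman--Pucci estimate.
\end{itemize}
\end{remark}

Section \ref{S2} derives the required facts on Sobolev functions directly from
Assumption \ref{Ass}. Theorem \ref{main} is proved in Section \ref{S3}, and
Proposition \ref{sharp} in Section \ref{S4}.

Finally, we fix the notation. The letters $C$ and $c$ denote positive constants
depending only on $n$, the geometric constants, and $\mu_0$. Further dependence is
shown by a subscript, as in $C_q$. We write $B_r:=B(0,r)$, $t_+:=\max\{t,0\}$,
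$v_Q:=\fint_Qv\,dx$, $\|g\|_q:=\|g\|_{L^q(\pO,\sigma)}$, $W:=W^{1,2}(\Omega)$, and
$\|v\|_W^2:=\int_\Omega(v^2+|\nabla v|^2)\,dx$. Put $2^*:=2s/(n-2)$ if $n\ge3$ and
$2^*:=\infty$ if $n=2$. Then $2^*>2$ and, with $q'$ the conjugate exponent of $q$,
\begin{equation}\label{expo}
q>p_*\quad\Longleftrightarrow\quad 2q'<2^*.
\end{equation}

\section{Preliminaries}\label{S2}

This section contains one Sobolev--Poincar\'e inequality and a lemma on test
functions. We start with a normalization. Say that $v\in W$ has \emph{Neumann
datum} $g\in L^1(\pO,\sigma)$ if
\begin{equation}\label{neu}
\int_\Omega A\nabla v\cdot\nabla\varphi\,dx=\int_{\pO}g\varphi\,d\sigma
\end{equation}
for all $\varphi\in C_{\rm c}^\infty(\Rn)$. Thus $u$ solves \eqref{RP} exactly when
it has Neumann datum $f-\beta\Tr(u)$. For $x_0\in\cO$ and $r>0$, replace $\Omega$,
$\sigma$, $A$, and $v$ by
$$
r^{-1}(\Omega-x_0),\qquad\widetilde\sigma:=r^{-s}\sigma(x_0+r\,\cdot),\qquad
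A(x_0+r\,\cdot),\qquad v(x_0+r\,\cdot).
$$
This preserves the geometric constants and $\mu_0$. The Neumann datum becomes
\begin{equation}\label{scale}
\widetilde g:=r^{s+2-n}g(x_0+r\,\cdot),\qquad\text{with}\quad
\|\widetilde g\|_{L^q(\widetilde\sigma)}=r^{s+2-n-s/q}\|g\|_q,
\end{equation}
and $\beta$ and $f$ transform in the same way as $g$. Accordingly, \emph{in
Sections \ref{S2} and \ref{S3} we suppose that Assumption \ref{Ass} and \eqref{ell}
hold, that $0\in\cO$, and that $D\ge1$.}

Define the measure $m(F):=|F\cap\Omega|+\sigma(F\cap\pO)$. By (A1),
\begin{equation}\label{growth}
m(B(y,\rho))\le C(\rho^s+\rho^n)\qquad(y\in\Rn,\ \rho>0).
\end{equation}
For $x\in\cO$, a \emph{$\theta$-ball at $(x,\rho)$} is a ball contained in
$\Omega\cap B(x,\rho)$ whose radius is at least $\theta\rho$. With $c_0:=1/(2M)$,
a $c_0$-ball at $(x,\rho)$ exists whenever $0<\rho\le1$. Indeed, if
$\delta(x)\ge\rho/2$, take $B(x,\rho/2)$; otherwise apply (A2) with radius $\rho/2$
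at a boundary point nearest to $x$. For $v\in W$, put
$$h_v(x,\rho):=\left[\rho^{2-n}\int_{\Omega\cap B(x,\rho)}|\nabla v|^2\,dy\right]^{1/2}.$$

\begin{lemma}\label{chain}
For each $\theta\in(0,1)$ there is $L=L_\theta\ge1$ such that, for any $v\in W$ and
any two $\theta$-balls $Q,Q'$ at $(x,\rho)$,
$$\fint_{Q'}|v-v_Q|\,dy\le C_\theta\,h_v(x,L\rho).$$
\end{lemma}

\begin{proof}
It suffices to find a list of at most $C_\theta$ balls in $\Omega\cap B(x,L\rho)$,
beginning with $Q$ and ending with $Q'$, in which consecutive balls $U,U'$ satisfy
$|U\cap U'|\ge c_\theta\rho^n$. Indeed, Poincar\'e's inequality then gives
$\fint_U|v-v_U|\,dy\le C_\theta h_v(x,L\rho)$ for each ball of the list. Comparison
with $v_{U\cap U'}$ gives the same bound for $|v_U-v_{U'}|$, and we sum along the list.

If $\delta(x)\ge\rho$, take the list $Q,B(x,\rho),Q'$. Otherwise
$\theta\rho\le\delta\le2\rho$ at the centers of $Q$ and $Q'$, and (A3) joins these
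centers by balls $U_1,\dots,U_N$ with $N\le C_\theta$. On $U_i$ we have
$M^{-1}\diam(U_i)\le\delta\le(M+1)\diam(U_i)$. Hence, by induction along the chain,
$c_\theta\rho\le\diam(U_i)\le C_\theta\rho$ for all $i$. The concentric dilates
$U_i^*:=(1+1/M)U_i$ still lie in $\Omega$, and $Q,U_1^*,\dots,U_N^*,Q'$ is a list of
the required kind.
\end{proof}

We regard each $v\in W$ as a function on $\cO$, equal to $\Tr(v)$ on $\pO$. The next
proposition justifies this.

\begin{proposition}\label{sob}
There is $K\ge2$, depending only on $n$ and the geometric constants, such that the
following hold for every $v\in W$.
\begin{itemize}
\item[\rm(i)] The trace of $v$ exists $\sigma$-a.e. For $m$-a.e.\ $x$ and every
$\theta\in(0,1)$, we have $\fint_Q|v-v(x)|\,dy\to0$ as $\rho\to0$, uniformly over
the $\theta$-balls $Q$ at $(x,\rho)$.
\item[\rm(ii)] If $2\le\kappa<2^*$, $E\subset B_2$, and $m(E)>0$, then
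\begin{equation}\label{SP}
\|v\|_{L^\kappa(B_2,m)}\le\frac{C_\kappa}{m(E)^{1/2}}
\left[\|\nabla v\|_{L^2(\Omega\cap B_K)}+\|v\|_{L^2(E,m)}\right].
\end{equation}
In particular, the choice $E=\Omega\cap B_1$ gives
\begin{equation}\label{Sob}
\|v\|_{L^\kappa(B_2,m)}\le C_\kappa\|v\|_W.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Fix a $c_0$-ball $Q_0$ at $(0,1)$. For $x\in\cO\cap B_2$ and $j\ge1$, choose a
$c_0$-ball $Q_j$ at $(x,2^{-j})$. For each $j\ge0$, both $Q_j$ and $Q_{j+1}$ are
$(c_0/6)$-balls at $(x,3\cdot2^{-j})$, so Lemma \ref{chain} gives
$$|v_{Q_{j+1}}-v_{Q_j}|\le CH_j(x),\qquad\text{where }H_j(x):=h_v(x,3L2^{-j}).$$
Put $K:=3L+2$ and $G:=\|\nabla v\|_{L^2(\Omega\cap B_K)}$. Then
$H_j\le2^{j(n-2)/2}G$ on $\cO\cap B_2$. By Fubini's theorem and \eqref{growth}, also
$\int_{B_2}H_j^2\,dm\le C2^{j(n-2-s)}G^2$. Together these give
$$\int_{B_2}H_j^\kappa\,dm\le C2^{-j[s-\kappa(n-2)/2]}G^\kappa.$$
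The bracket is positive because $\kappa<2^*$. Hence $H:=\sum_{j\ge0}H_j$ satisfies
$\|H\|_{L^\kappa(B_2,m)}\le C_\kappa G$.

Suppose that $H(x)<\infty$. Then $v_{Q_j}$ converges to a number $\ell$ with
$|\ell-v_{Q_0}|\le CH(x)$, and $h_v(x,\rho)\to0$ as $\rho\to0$. Given a $\theta$-ball
$Q$ at $(x,\rho)$, apply Lemma \ref{chain} to $Q$ and the ball $Q_j$ with
$\rho/2<2^{-j}\le\rho$. It follows that $\fint_Q|v-\ell|\,dy\to0$ as $\rho\to0$,
uniformly in $Q$. Therefore $\ell=\Tr(v)(x)$ if $x\in\pO$, and $\ell=v(x)$ if
$x\in\Omega$ is a Lebesgue point of $v$. This proves (i) in $B_2$, and hence
everywhere by translation. It also proves
$$\|v-v_{Q_0}\|_{L^\kappa(B_2,m)}\le C_\kappa G.$$
The case $\kappa=2$ yields $m(E)^{1/2}|v_{Q_0}|\le CG+\|v\|_{L^2(E,m)}$. Since
$m(E)\le m(B_2)\le C$, we obtain \eqref{SP}. For \eqref{Sob}, note that
$|\Omega\cap B_1|\ge|Q_0|\ge c$.
\end{proof}

We use two immediate consequences of (i) without further comment. First, if $\Phi$
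is Lipschitz on $\cO\times\mathbb R$, then the trace of $\Phi(\cdot,v)$ is
$\Phi(\cdot,\Tr(v))$. Second, a constant upper or lower bound for $v$ that holds
a.e.\ in $\Omega$ holds $m$-a.e.

\begin{lemma}\label{test}
If $v\in W$ has Neumann datum $g\in L^1(\pO,\sigma)$, then \eqref{neu} holds for
every bounded $\varphi\in W$.
\end{lemma}

\begin{proof}
For $0<\rho\le1$, let $\{x_i\}$ be a maximal $\rho$-separated subset of $\cO$. Take
$0\le\psi_i\in C_{\rm c}^\infty(B(x_i,2\rho))$ with $\sum_i\psi_i=1$ on $\cO$ and
$\sum_i|\nabla\psi_i|\le C/\rho$. Choose a $c_0$-ball $Q_i$ at $(x_i,\rho)$ and set
$\varphi^\rho:=\sum_i\varphi_{Q_i}\psi_i\in C_{\rm c}^\infty(\Rn)$.

If $x\in\cO\cap B(x_i,2\rho)$, then $Q_i$ is a $(c_0/3)$-ball at $(x,3\rho)$. By
Proposition \ref{sob}(i), $\varphi^\rho\to\varphi$ boundedly $m$-a.e.\ as $\rho\to0$.
Since $\sum_i\nabla\psi_i=0$ in $\Omega$, Lemma \ref{chain} gives
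$|\nabla\varphi^\rho(x)|\le C\rho^{-1}h_\varphi(x,3L\rho)$ there. By Fubini's theorem,
$\|\nabla\varphi^\rho\|_{L^2(\Omega)}\le C\|\nabla\varphi\|_{L^2(\Omega)}$. Thus
$\nabla\varphi^\rho\to\nabla\varphi$ weakly in $L^2(\Omega)$, and we may pass to the
limit on both sides of \eqref{neu}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

We begin with the level set estimate on which both parts of the theorem rest.

\begin{lemma}\label{level}
Let $q\in(p_*,\infty]$, $g\in L^q(\pO,\sigma)$, and $a\ge0$. Suppose that $w\in W$,
that $w\le0$ $m$-a.e.\ outside $B_2$, and that $w_k:=(w-k)_+$ satisfies
\begin{equation}\label{energy}
\|w_k\|_W^2\le a^2m(\{w>k\})+\int_{\pO}|g|w_k\,d\sigma\qquad\text{for all }k\ge0.
\end{equation}
Then, with $b>0$ depending only on $n$ and $s$,
$$w\le Ca\,m(\{w>0\})^b+C_q\|g\|_q\qquad m\text{-a.e.}$$
\end{lemma}

\begin{proof}
Fix $\kappa_0\in(2,2^*)$ depending only on $n$ and $s$. By \eqref{expo}, we can also
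fix $\kappa\in(2q',2^*)$. Then $b:=1/2-1/\kappa_0$ and $b_q:=1/q'-2/\kappa$ are
positive. Let $k\ge0$ and $\tau>0$ satisfy $m(\{w>k\})\le\tau$. By H\"older's
inequality and \eqref{Sob}, the integral in \eqref{energy} is at most
$C_q\|g\|_q\tau^{1/q'-1/\kappa}\|w_k\|_W$. Hence
$$\|w_k\|_W\le a\tau^{1/2}+C_q\|g\|_q\tau^{1/q'-1/\kappa}.$$
Using H\"older's inequality and \eqref{Sob} again, with both exponents, we get
$$
\int w_k\,dm\le\min\left\{C\tau^{1-1/\kappa_0},\,C_q\tau^{1-1/\kappa}\right\}\|w_k\|_W
\le\tau\Psi(\tau),\qquad\Psi(\tau):=Ca\tau^b+C_q\|g\|_q\tau^{b_q}.
$$
By Chebyshev's inequality, $m(\{w>k+2\Psi(\tau)\})\le\tau/2$. In other words, raising
the level by $2\Psi(\tau)$ halves the bound on the measure. Start from $k=0$ and
$\tau_0:=m(\{w>0\})$, which we may assume positive, and repeat. This gives
$w\le2\sum_{j\ge0}\Psi(2^{-j}\tau_0)$ $m$-a.e. The lemma follows on summing the two
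geometric series, since $\tau_0\le m(B_2)\le C$.
\end{proof}

Next we apply Lemma \ref{level} to the difference between a cone and a solution.
Put $R:=2K$, with $K$ as in Proposition \ref{sob}.

\begin{lemma}\label{log}
There is $C_0>0$, depending only on $n$, the geometric constants, and $\mu_0$, and for
each $q\in(p_*,\infty]$ there is $\varepsilon_q\in(0,1]$, depending in addition on $q$,
such that the following holds. If $v\in W$ has Neumann datum $g$ and
$$\|g\|_q\le\varepsilon_q,\qquad v\ge1\ \text{a.e.\ in }\Omega\cap B_R,\qquad
\essinf_{\Omega\cap B_1}v\le2,$$
then $\fint_{\Omega\cap B_1}\log v\,dx\le C_0$.
\end{lemma}

\begin{proof}
Replace $v$ by $\max\{v,1\}$, which does not change it in $\Omega\cap B_R$. By Lemma
\ref{test}, \eqref{neu} holds for all bounded $\varphi\in W$ that vanish outside $B_R$.

\emph{Step 1: $v\le8$ on a set of definite measure.} Let $\phi(x):=4(2-|x|)$ and
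$w:=\phi-v$. Then $w\le7$, $w<0$ outside $B_2$, and $\esssup_{\Omega\cap B_1}w\ge2$.
For $k\ge0$, test \eqref{neu} with $w_k=(w-k)_+$. Since
$\nabla v=\nabla\phi-\nabla w_k$ a.e.\ on $\Omega\cap\{w>k\}$, we find
$$
\int_\Omega A\nabla w_k\cdot\nabla w_k\,dx
=\int_{\Omega\cap\{w>k\}}A\nabla\phi\cdot\nabla w_k\,dx-\int_{\pO}gw_k\,d\sigma.
$$
As $|\nabla\phi|=4$ and $w_k\le7$, \eqref{ell} and Young's inequality give
$$\|w_k\|_W^2\le Cm(\{w>k\})+C\int_{\pO}|g|w_k\,d\sigma.$$
Let $E:=\{w>0\}\subset B_2$. Lemma \ref{level} yields
$2\le Cm(E)^b+C_q\varepsilon_q$. Choose $\varepsilon_q$ so that
$C_q\varepsilon_q\le1$. Then $m(E)\ge c$, and $v<\phi\le8$ on $E$.

\emph{Step 2: the energy of $z:=\log v$ is bounded.} Take
$\eta\in C_{\rm c}^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_K$, and
$|\nabla\eta|\le C$. Testing \eqref{neu} with $\eta^2/v$ gives
$$
\int_\Omega\eta^2A\nabla z\cdot\nabla z\,dx
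=2\int_\Omega\eta A\nabla z\cdot\nabla\eta\,dx-\int_{\pO}\frac{g\eta^2}{v}\,d\sigma.
$$
The last integral is bounded in absolute value by
$\|g\|_q\sigma(B_R)^{1/q'}\le\max\{1,\sigma(B_R)\}\le C$. By \eqref{ell} and Young's
inequality, $\|\nabla z\|_{L^2(\Omega\cap B_K)}\le C$.

Since $0\le z\le\log8$ on $E$ and $m(E)\ge c$, \eqref{SP} gives
$\|z\|_{L^2(B_2,m)}\le C$. This proves the lemma, because $|\Omega\cap B_1|\ge c$.
\end{proof}

The decay of the oscillation $\osc:=\esssup-\essinf$ follows at once.

\begin{corollary}\label{decay}
Let $\lambda:=1-e^{-2C_0}$. If $u\in W$ is bounded and has Neumann datum
$g\in L^q(\pO,\sigma)$, where $q\in(p_*,\infty]$, then, for all $x_0\in\cO$ and
$r\in(0,1]$,
$$
\osc_{\Omega\cap B(x_0,r)}u\le\lambda\osc_{\Omega\cap B(x_0,Rr)}u
+\varepsilon_q^{-1}r^{s+2-n-s/q}\|g\|_q.
$$
\end{corollary}

\begin{proof}
By \eqref{scale}, we may take $x_0=0$ and $r=1$; the rescaled domain has diameter
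$D/r\ge1$. Write $\omega(\rho):=\osc_{\Omega\cap B_\rho}u$, and let
$t>\omega(R)-\omega(1)+\varepsilon_q^{-1}\|g\|_q$. The functions
$$
v_1:=1+\frac1t\Big(u-\essinf_{\Omega\cap B_R}u\Big),\qquad
v_2:=1+\frac1t\Big(\esssup_{\Omega\cap B_R}u-u\Big)
$$
have Neumann data $\pm g/t$ and are at least $1$ in $\Omega\cap B_R$. Their essential
infima over $\Omega\cap B_1$ add up to $2+[\omega(R)-\omega(1)]/t\le3$, so each is at
most $2$. Lemma \ref{log} therefore applies to both, and
$\fint_{\Omega\cap B_1}\log(v_1v_2)\,dx\le2C_0$. On the other hand,
$v_1v_2\ge v_1+v_2-1=1+\omega(R)/t$ in $\Omega\cap B_1$. Hence
$e^{-2C_0}\omega(R)\le t$. Letting $t$ decrease to its lower bound gives the claim.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling, $D=1$ and $0\in\cO$, so that $\cO\subset B_2$. In this proof the
constants implicit in $\lesssim$ have the dependence allowed for $C_*$.

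(i) Let $V$ be the space of all $v\in W$ with
$\|v\|_V^2:=\|v\|_W^2+\int_{\pO}\beta v^2\,d\sigma<\infty$. It is a Hilbert space,
since the trace is continuous from $W$ to $L^2(\pO,\sigma)$ by \eqref{Sob}. It
contains the restrictions of all functions in $C_{\rm c}^\infty(\Rn)$, since $\beta$
is integrable. The form
$$\mathcal B[v,\varphi]:=\int_\Omega A\nabla v\cdot\nabla\varphi\,dx
+\int_{\pO}\beta v\varphi\,d\sigma$$
is bounded on $V$. By \eqref{SP} with $E=E_0$ and $\kappa=2$, it is also coercive:
$\|v\|_V^2\le\Lambda\mathcal B[v,v]$ for some $\Lambda\lesssim1$. By \eqref{expo} and
\eqref{Sob}, $|\int_{\pO}f\varphi\,d\sigma|\lesssim\|f\|_p\|\varphi\|_W$. The
Lax--Milgram theorem provides $u\in V$ with $\|u\|_V\lesssim\|f\|_p$ and
$\mathcal B[u,\varphi]=\int_{\pO}f\varphi\,d\sigma$ for all $\varphi\in V$. In
particular, $u$ is a weak solution.

For $k\ge0$, the function $u_k:=(u-k)_+$ belongs to $V$, and
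$\beta u_k^2\le\beta uu_k$. Hence
$$\|u_k\|_W^2\le\Lambda\mathcal B[u_k,u_k]\le\Lambda\mathcal B[u,u_k]
\le\int_{\pO}\Lambda|f|u_k\,d\sigma.$$
The same holds for $-u$. Lemma \ref{level} with $a=0$ now gives
\begin{equation}\label{bounded}
|u|\lesssim\|f\|_p\qquad m\text{-a.e.}
\end{equation}

The difference $v$ of two weak solutions has Neumann datum
$-\beta v\in L^1(\pO,\sigma)$. By Lemma \ref{test}, we may test with $\arctan v$:
$$\int_\Omega\frac{A\nabla v\cdot\nabla v}{1+v^2}\,dx
+\int_{\pO}\beta v\arctan v\,d\sigma=0.$$
Both integrands are non-negative. Thus $\nabla v=0$ a.e.\ in $\Omega$ and $v=0$
$\sigma$-a.e.\ on $E_0$, and \eqref{SP} gives $v=0$.

(ii) Choose $\alpha_0\in(0,1]$ with $\lambda R^{\alpha_0}<1$. This choice depends only
on $n$, the geometric constants, and $\mu_0$. Let $q:=\min\{p,q_0\}>p_*$. By
\eqref{bounded}, the Neumann datum $g:=f-\beta u$ of $u$ satisfies
$\|g\|_q\lesssim\|f\|_p$. Fix $x_0\in\cO$ and $0<\alpha\le\min\{\alpha_0,\gamma\}$, and
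set $y_j:=R^{j\alpha}\osc_{\Omega\cap B(x_0,R^{-j})}u$. Corollary \ref{decay} gives
$$y_j\le\lambda R^{\alpha_0}y_{j-1}+\varepsilon_q^{-1}\|g\|_q\qquad(j\ge1),$$
so that $\sup_jy_j\le y_0+C_q\|g\|_q\lesssim\|f\|_p$. Together with \eqref{bounded},
this shows that
$$\osc_{\Omega\cap B(x_0,r)}u\lesssim r^\alpha\|f\|_p\qquad(x_0\in\cO,\ r>0).$$
If $x,y\in\Omega$ are distinct Lebesgue points of $u$, we take $x_0=x$ and $r=2|x-y|$
and obtain $|u(x)-u(y)|\lesssim|x-y|^\alpha\|f\|_p$. Lebesgue points are dense in
$\cO$. Hence $u$ has a representative in $C^{0,\alpha}(\cO)$, and
$\|u\|_{C^{0,\alpha}(\cO)}\lesssim\|f\|_p$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{S4}

The examples in this section justify Remark \ref{compare}. They play no role in the
proof of Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Fix a unit vector $e$. For $t\in(0,1/2]$, let $y:=(1+t)e$ and $F_t(x):=t/|x-y|$. This
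function is harmonic near $\cO$, and $0<F_t\le F_t(e)=1$ on $\cO$. For $|x|=1$ we have
$2(x\cdot y-1)=|y|^2-1-|x-y|^2$, and therefore
$$P_t:=\partial_{\boldsymbol\nu}F_t+\frac12F_t=\frac{t^2(2+t)}{2|x-y|^3}>0
\qquad\text{on }\pO.$$
Since $|x-y|$ is comparable to $t+|x-e|$ on $\pO$, integration gives
$\|P_t\|_q\le C_qt^{2/q-1}$. By Green's formula,
$\int_\Omega|\nabla F_t|^2\,dx\le\|P_t\|_1\le C$.

For $j\ge1$, put $t_j:=2^{-j^2}$ and $d_j:=2^{-j}t_j^{1-2/q}\le2^{-j}$. Then
$F:=\sum_jd_jF_{t_j}$ converges in $W$ and uniformly on $\cO$, with $0\le F\le1$, and
$P:=\sum_jd_jP_{t_j}\ge0$ converges in $L^q(\pO,\sigma)$. Thus $F$ is a weak solution
of \eqref{RP} with $\beta\equiv1/2$ and $f=P$, as in (a). Consequently,
$u:=2-F\ge1$ is a weak solution with $\beta=1/2+P/u$ and $f\equiv1$, as in (b).

Every $F_{t_i}$ attains its maximum over $\cO$ at $e$, and $F_{t_j}((1-t_j)e)=1/2$.
Hence, for $\alpha>1-2/q$,
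$$
\frac{F(e)-F((1-t_j)e)}{t_j^\alpha}\ge\frac{d_j}{2t_j^\alpha}
=2^{j^2(\alpha-1+2/q)-j-1}\to\infty\qquad\text{as }j\to\infty.
$$
So neither $F$ nor $u$ belongs to $C^{0,\alpha}(\cO)$.
\end{proof}

\begin{remark}\label{const}
\begin{itemize}
\item[(i)] The constant $C_*$ must depend on a lower bound for $\beta$, since
$\beta\equiv\varepsilon$ and $f\equiv1$ give $u\equiv1/\varepsilon$. In Theorem
\ref{main}(ii) it must also depend on an upper bound. Indeed, the partial sums in the
construction above, with $q=2$, give solutions with $f\equiv1$ and bounded coefficients
$\beta\ge1/2$ that converge uniformly to a function which is not H\"older continuous.

\item[(ii)] The exponent $\alpha_0$ must depend on a bound for the whole matrix $A$.
This is a known phenomenon, shown by a non-symmetric version of Meyers' example
\cite{Me}. In the unit disc, let $J$ be the counterclockwise rotation by $\pi/2$, let
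$a\in(0,1)$, and put
$$u:=x_1|x|^{a-1},\qquad A:=I+\zeta J,\qquad
\zeta:=\frac{1-a^2}{a}\arctan\frac{x_2}{x_1}.$$
Off the line $x_1=0$, we have
$\mathrm{div}(\zeta J\nabla u)=(1-a^2)x_1|x|^{a-3}=-\Delta u$. The field $J\nabla u$ is
tangent to that line, and $|\nabla u|\le|x|^{a-1}$, so neither the line nor the origin
contributes to the divergence. Thus $u$ solves \eqref{RP} with $\beta\equiv1$ and a
bounded $f$. Its best H\"older exponent is $a$, although $A\xi\cdot\xi=|\xi|^2$ for
every $a$.
\end{itemize}
\end{remark}

\end{document}
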